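\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\z{\mathbb Z}
\def\r{\mathbb R}
\def\e{\mathbb E}
\def\p{\mathbb P}
\def\dd{\mathrm d}
\DeclareMathOperator{\Bcap}{Bcap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\En}{\mathcal E}

\title[Fluctuations of the branching capacity of a random walk]{Fluctuations of the branching capacity of a random walk in $\z^d$, $d\ge 6$}
\author{Claude}
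\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fluctuations of the branching capacity of the range of a random walk in every dimension $d\ge6$. In the critical dimension $d=6$ they have order $n/(\log n)^2$, and the limit is a non-Gaussian renormalized Riesz energy of Brownian motion. They are Gaussian of order $\sqrt{n\log n}$ when $d=7$ and of order $\sqrt n$ when $d\ge8$; in both cases we prove an invariance principle and a law of the iterated logarithm. This settles three problems raised by Schapira \cite{Sch24}. The walk and the offspring distribution need only have finite variance. The proofs rest on an expansion of $\Bcap(A)+\Bcap(B)-\Bcap(A\cup B)$ that holds for arbitrary finite sets.
\end{abstract}

\subjclass[2010]{60F05, 60F17, 60J45, 60J80}
\keywords{Branching capacity, range, random walk, central limit theorem, critical dimension.}

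\maketitle

\section{Introduction}

Let $(\xi_n)$ be a random walk in $\z^d$ with $\xi_0=0$, and write $\xi(I):=\{\xi_i:i\in I\}$ for its range during a set $I$ of integer times. The number of sites visited in $n$ steps fluctuates in three different ways when $d\ge2$. The fluctuations are Gaussian of order $\sqrt n$ when $d\ge4$ and of order $\sqrt{n\log n}$ when $d=3$ (Jain and Orey \cite{JO68}, Jain and Pruitt \cite{JP71}). They are non-Gaussian of order $n/(\log n)^2$ when $d=2$ (Le Gall \cite{LG86}).

For the Newtonian capacity of the range the same regimes occur two dimensions higher. Asselah, Schapira and Sousi treated $d\ge6$ in \cite{ASS18} and $d=4$ in \cite{ASS19}, Schapira \cite{Sch20} treated $d=5$, and Dembo and Okada \cite{DO} obtained the laws of the iterated logarithm. In this paper we establish the three regimes for the branching capacity.

This capacity was defined by Zhu \cite{Zhu} as follows. Consider a branching random walk started from one particle at $x\in\z^d$, $d\ge5$, with offspring distribution $\mu$ and independent displacements of law $\theta$. Throughout the paper,
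\begin{align}
&\text{$\mu$ has mean $1$ and variance $\sigma^2\in(0,\infty)$},\label{hyp-mu}\\
&\text{$\theta$ is symmetric and irreducible, and $\textstyle\sup_{r>0}r^d\,\theta(\{|x|\ge r\})<\infty$}.\label{hyp-theta}
\end{align}
Let $M_\theta$ be the covariance matrix of $\theta$, let $|x|_\theta:=(x^TM_\theta^{-1}x)^{1/2}$, and let $g$ be the Green function of the $\theta$-walk. By Uchiyama \cite[Theorem 2]{Uch}, $|x|_\theta^{d-2}g(x)$ has a positive limit at infinity. For a finite set $A\subset\z^d$, let $u_A(x)$ be the probability that some particle visits $A$. The branching capacity of $A$ is
\[
\Bcap(A):=\lim_{x\to\infty}\frac{u_A(x)}{g(x)}.
\]
See \cite{ASS23} for its relation to Riesz capacities and local times, and \cite{BDH1} for its scaling limit. Our object is
\[
F_n:=\Bcap(\{\xi_0,\dots,\xi_{n-1}\}).
\]

For simple random walks, Schapira \cite{Sch24} proved laws of large numbers for $F_n$, on the scale $n$ when $d\ge7$ and, if $\mu$ has a third moment, on the scale $n/\log n$ when $d=6$. Bai, Delmas and Hu \cite{BDH2} then showed that for $d=5$, $F_n/\sqrt n$ converges in law to a multiple of the Brownian snake capacity of a Brownian path. Baran \cite{Bar} proved a law of large numbers in $\z^8$ when $\xi$ is replaced by a branching random walk.

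The fluctuations of $F_n$ for $d\ge6$ are left open in the introduction of \cite{Sch24}. A central limit theorem is predicted there for $d\ge8$, and a logarithmic correction for $d=7$. For $d=6$, a major obstacle identified there is the lack of a simple expression for the cross term
\[
\chi(A,B):=\Bcap(A)+\Bcap(B)-\Bcap(A\cup B).
\]

We treat all three cases, assuming only that
\begin{equation}\label{hyp-xi}
\text{$(\xi_n)$ is irreducible and centered, with finite covariance matrix $M_\xi$.}
\end{equation}
Let $\beta$ be a standard Brownian motion in $\r^d$, let $W:=M_\xi^{1/2}\beta$, and set
\[
G_*(x):=c_G\,|x|_\theta^{4-d},\qquad c_G:=\frac{\Gamma(\frac d2-2)}{4\pi^{d/2}\sqrt{\det M_\theta}}.
\]
When $d=6$, let $\kappa:=\e\, G_*(W_1)$ and consider the renormalized energy
\begin{equation}\label{gamma}
\gamma:=\iint_{0<s<t<1}\big(G_*(W_t-W_s)-\e\, G_*(W_t-W_s)\big)\,\dd s\,\dd t,
\end{equation}
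which is defined as an $L^2$ limit in Section \ref{s:lim6}.

\begin{theorem}\label{t:6}
Let $d=6$. Assume \eqref{hyp-mu}, \eqref{hyp-theta} and \eqref{hyp-xi}. Then $\frac{\log n}{n}F_n\to\frac1{\sigma^2\kappa}$ almost surely and in $L^2$, and
\[
\frac{(\log n)^2}{n}\,(F_n-\e F_n)\ \xrightarrow[n\to\infty]{\rm(law)}\ -\frac{\gamma}{\sigma^2\kappa^2},
\]
with convergence of the variances. The variable $\gamma$ is neither constant nor Gaussian.
\end{theorem}

\begin{theorem}\label{t:7}
Let $d\ge7$. Assume \eqref{hyp-mu}, \eqref{hyp-theta} and \eqref{hyp-xi}. Put $h(n):=\log n$ if $d=7$ and $h(n):=1$ if $d\ge8$. There are $\alpha,v\in(0,\infty)$ such that
\[
\e F_n\sim\alpha n,\qquad \Var(F_n)\sim v\,n\,h(n).
\]
The process $\big((F_{\lfloor nt\rfloor}-\alpha nt)/\sqrt{v\,nh(n)}\big)_{0\le t\le1}$ converges in law in the Skorokhod space to a standard real Brownian motion, and almost surely
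\[
\limsup_{n\to\infty}\frac{\pm(F_n-\alpha n)}{\sqrt{2v\,nh(n)\log\log n}}=1 .
\]
When $d=7$ we have $v=\sigma^4\alpha^4v_0$, where $v_0$ is given by \eqref{v0} and depends only on $M_\theta$ and $M_\xi$. If $M_\xi=M_\theta$, then $v_0=1/(1920\,\pi^6\det M_\theta)$.
\end{theorem}

\begin{remark}
For two simple random walks in $\z^6$ we have $\kappa=27/(2\pi^3)$, so the law of large numbers agrees with that of \cite{Sch24}, which we do not use. The limit law is then that of
\[
-\frac{8\pi^3}{27\sigma^2}\iint_{0<s<t<1}\big(|\beta_t-\beta_s|^{-2}-\e|\beta_t-\beta_s|^{-2}\big)\,\dd s\,\dd t .
\]
\end{remark}

Both theorems come from a deterministic estimate on the cross term. Let $f$ be the generating function of $\mu$, and let $\psi(t):=f(1-t)-1+t$ for $t\in[0,1]$. Extend $\psi$ to a $C^1$ function which is affine on $[1,\infty)$. Then $\psi''$ is nonnegative and non-increasing, with $\psi''(0)=\sigma^2$. For $a,b\ge0$ put
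\[
\Psi(a,b):=\psi(a+b)-\psi(a)-\psi(b)=\int_0^a\!\!\int_0^b\psi''(s+t)\,\dd s\,\dd t ,
\]
so that $\Psi(a,b)\sim\sigma^2ab$ as $a,b\to0$. We write $\jb{u,u'}:=\sum_{x\in\z^d}u(x)u'(x)$.

\begin{proposition}\label{p:cross}
Let $d\ge5$. Assume \eqref{hyp-mu} and \eqref{hyp-theta}. There is a constant $C$ such that for all finite $A,B\subset\z^d$,
\begin{gather}
0\le u_A+u_B-u_{A\cup B}\le C\,g*(u_Au_B),\qquad 0\le\chi(A,B)\le C\jb{u_A,u_B},\label{cross1}\\
\Big|\chi(A,B)-\sum_{x\in\z^d}\Psi\big(u_A(x),u_B(x)\big)\Big|\le C\,\big\langle u_Au_B,\ g*(u_A+u_B)\big\rangle.\label{cross2}
\end{gather}
\end{proposition}

The closest earlier result is the derivative formula of Asselah, Schapira and Sousi \cite{ASS25}. It says that for fixed $A$ and $B$, $\chi(A,z+B)$ is asymptotic to a constant times $\Bcap(A)\Bcap(B)|z|^{4-d}$ as $z\to\infty$. Proposition \ref{p:cross} requires no separation, and so applies to two consecutive pieces of a path.

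Here is an outline of the proofs. The main term in \eqref{cross2} is quadratic in the hitting probabilities and the error is cubic. For a long piece of the walk, $u_{\xi(I)}$ is close to $\sum_{i\in I}g(\cdot-\xi_i)$ multiplied by the mean capacity per step. The cross term is therefore close to an explicit multiple of the mutual Riesz energy of the two pieces. We insert this into the dyadic decomposition of Le Gall \cite{LG86}, which was applied to capacities in \cite{ASS18,ASS19}. For $d=6$ this gives both a recursion for the mean and the limit law. For $d=7$ the errors are summable over the dyadic scales, so only the variance of the Riesz energy of the walk has to be computed.

Section \ref{s:6} contains the basic estimates, the statement of the approximation just described (Proposition \ref{p:approx}), and the proof of Theorem \ref{t:6}. Theorem \ref{t:7} is proved in Section \ref{s:7}. The two propositions are proved in Section \ref{s:cross}.

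We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that depends only on $d,\mu,\theta$, the law of $\xi_1$ and fixed exponents. We put $\jb x:=1+|x|$. For a random variable $X$, we set $\ov X:=X-\e X$ and denote its $L^r$ norm by $\|X\|_r$. From now on $d\ge 6$, except in Lemma \ref{l:charge} and Section \ref{s:proofcross}, and
\[
p:=9/4 .
\]

\section{Basic estimates and proof of Theorem \ref{t:6} by assuming Propositions \ref{p:cross} and \ref{p:approx}}\label{s:6}

\subsection{Hitting probabilities and Green functions}\label{s:basic}
A first moment bound gives
\begin{equation}\label{first}
u_A(x)\le\sum_{y\in A}g(x-y),\qquad\text{where}\quad g(x)\asymp\jb x^{2-d}.
\end{equation}
By \cite[Theorem 1.1]{BDH1} (see also \cite{Zhu}), there is $C_0$ such that for all finite $A$ and $y\in A$,
\begin{equation}\label{far}
\tfrac12\Bcap(A)\le \frac{u_A(x)}{g(x-y)}\le2\Bcap(A)\qquad\text{if }|x-y|\ge C_0(1+\diam A).
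\end{equation}
In particular $\Bcap(\{0\})>0$. Since $u_A+u_B-u_{A\cup B}$ is the probability of visiting both $A$ and $B$, the cross term $\chi(A,B)$ is nonnegative and non-decreasing in each set.

Extend $\xi$ to a two-sided walk. We have $\sup_x\p(\xi_k=x)\lesssim k^{-d/2}$, see \cite[P7.6]{Spi}. Splitting at distance $\sqrt k$ from $-y$ gives
\begin{equation}\label{conc}
\sup_{y\in\r^d}\e\jb{y+\xi_k}^{-t}\lesssim\jb k^{-t/2},\qquad 0<t<d .
\end{equation}
For an interval $I$ let $\rho(I):=1+\diam\xi(I)$. By Doob's inequality, $\e\rho(I)^2\lesssim\#I$. We also recall that
\begin{equation}\label{conv}
\sum_{y\in\z^d}\jb y^{-t}\jb{x-y}^{-t'}\lesssim\jb x^{d-t-t'}\qquad\text{if }\ t,t'<d<t+t'.
\end{equation}

Let $P$ be the transition operator of the $\theta$-walk, and set $\tilde u_A:=Pu_A$ and $\tau_A:=u_A-\tilde u_A$. The next lemma expresses the capacity as the total mass of $\tau_A$. A continuous formula of this kind is derived from $\Delta u=4u^2$ in \cite[proof of Theorem 1.2]{BDH1}.

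\begin{lemma}\label{l:charge}
Let $d\ge5$ and let $A$ be finite. Then $\tilde u_A\lesssim u_A$, $|\tau_A|\lesssim u_A^2$, and
\begin{equation}\label{charge}
\tau_A=1_A\,f(1-\tilde u_A)-\psi(\tilde u_A),\qquad u_A=g*\tau_A,\qquad\Bcap(A)=\sum_x\tau_A(x).
\end{equation}
Moreover $\Bcap(A)\le\#A$ and $\jb{u_A,u_A}\lesssim\#A$. If $d\ge6$, $0\in A$, $0\le\delta\le1$ and $\rho\ge\diam A+\sqrt{\#A}$, then
\begin{equation}\label{spread}
\sum_x|\tau_A(x)|\jb x^\delta\lesssim\rho^\delta\,\#A .
\end{equation}
\end{lemma}

\begin{proof}
On $A$ we have $u_A=1$, and off $A$ the branching property gives $u_A=1-f(1-\tilde u_A)$. This is the first identity. By concavity, $(1-\mu(0))t\le1-f(1-t)\le t$ on $[0,1]$. Hence $\tilde u_A\lesssim u_A$ everywhere and $u_A\le\tilde u_A$ off $A$. As $\psi''$ is non-increasing, so is $\psi(t)/t^2$, and $\mu(0)t^2\le\psi(t)\le\sigma^2t^2/2$ on $[0,1]$. Thus $|\tau_A|\lesssim u_A^2$.

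Letting $N\to\infty$ in $u_A-P^Nu_A=\sum_{k<N}P^k\tau_A$ gives $u_A=g*\tau_A$, because $u_A$ vanishes at infinity. For fixed $A$ we have $\tau_A(y)=O(\jb y^{4-2d})$. So the terms $|y|>|x|/2$ contribute $O(|x|^{6-2d})=o(g(x))$ to $\sum_yg(x-y)\tau_A(y)$, and dominated convergence for the other terms gives the third identity.

It follows that $\Bcap(A)+\sum_x\psi(\tilde u_A(x))\le\#A$. Hence $\Bcap(A)\le \#A$, $\jb{u_A,u_A}\lesssim\#A$ and $\sum_x|\tau_A(x)|\le2\#A$. The last bound controls the terms $|x|\le2\rho$ in \eqref{spread}. By \eqref{first}, the others contribute at most $C(\#A)^2\rho^{4-d+\delta}\le C\rho^\delta\#A$.
\end{proof}

Let $G:=g*g$, and let $\mathsf n_t$ be the centered Gaussian density with covariance $tM_\theta$. Then $G_*=\int_0^\infty t\,\mathsf n_t\,\dd t$. We shall work with the smooth kernel
\[
H:=\int_1^\infty t\,\mathsf n_t\,\dd t,\qquad \widehat H=\frac{(1+q)e^{-q}}{q^2},\quad\text{where } q(z):=\tfrac12z^TM_\theta z .
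\]
The function $G_*-H$ and its derivatives have Gaussian decay at infinity. Thus $H(x)\asymp\jb x^{4-d}$ and $|\nabla^jH(x)|\lesssim\jb x^{4-d-j}$ on $\r^d$.

\begin{lemma}\label{l:G}
For $x\in\z^d$, we have $|G(x)-H(x)|\lesssim\jb x^{2-d}$.
\end{lemma}

\begin{proof}
The numbers $G(x)-H(x)$ are the Fourier coefficients of
\[
D(z):=(1-\widehat\theta(z))^{-2}-\sum_{y\in\z^d}\widehat H(z+2\pi y).
\]
By \eqref{hyp-theta}, $\widehat\theta$ is even, of class $C^{d-1}$, and equal to $1$ only on $2\pi\z^d$. Near $0$, Taylor's formula gives $|\nabla^j(1-\widehat\theta-q)|\lesssim|z|^{4-j}$ for $j\le d-1$. As $\widehat H-q^{-2}$ is smooth, we get $|\nabla^jD(z)|\lesssim|z|^{-2-j}$ on $[-\pi,\pi]^d\setminus\{0\}$ for $j\le d-1$. Use a smooth dyadic partition of unity on the torus. After integration by parts, the piece where $|z|\asymp2^{-i}$ contributes at most $C2^{-i(d-2)}\min\{1,(2^i/|x|)^{d-1}\}$. It remains to sum over $i\ge0$.
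\end{proof}

\subsection{Cross terms along the walk}
For integer intervals $I,J$ we abbreviate $u_I:=u_{\xi(I)}$, $F(I):=\Bcap(\xi(I))$ and $\chi(I,J):=\chi(\xi(I),\xi(J))$. We also set
\[
Q(I,J):=\sum_{i\in I,\,j\in J}H(\xi_j-\xi_i),\qquad\alpha_n:=\frac{\e F_n}n\le1 .
\]
The variables $F(I)$ attached to disjoint intervals are independent. For $I=[-n,0)$ and $J=[0,n)$, let
\[
\chi_n:=\chi(I,J),\quad R_n:=\sum_x\Psi(u_I(x),u_J(x)),\quad S_n:=\jb{u_I,u_J},\quad Q_n:=Q(I,J).
\]
Note that
\begin{equation}\label{rec}
\alpha_n-\alpha_{2n}=\frac{\e\chi_n}{2n}\ge0 .
\end{equation}
By \eqref{cross1}, \eqref{first} and Lemma \ref{l:G}, we have $\chi_n+R_n\lesssim S_n\lesssim Q_n$. By \eqref{conc}, $\|H(\xi_k)\|_p\lesssim k^{2-d/2}$ if $d\in\{6,7\}$, and $\|H(\xi_k)\|_p\lesssim\|\jb{\xi_k}^{-7/2}\|_p\lesssim k^{-7/4}$ if $d\ge8$. Hence
\begin{equation}\label{crude}
\|\chi_n\|_p+\|R_n\|_p+\|S_n\|_p\lesssim\|Q_n\|_p\lesssim
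\begin{cases}n^{4-d/2},&d\in\{6,7\},\\ n^{1/4},&d\ge8.\end{cases}
\end{equation}

Since $\mu$ has only two moments, $\psi''$ may approach $\sigma^2$ arbitrarily slowly. To handle this, let $\nu$ be the measure on $(0,1]$, of mass $\sigma^2$, with $\nu([t,1])=f''(1-t)$. Let $\Psi_t(a,b)$ be the area of $\{(r,r')\in[0,a]\times[0,b]:r+r'\le t\}$. Then
\[
R_n=\int S_n(t)\,\nu(\dd t),\qquad\text{where}\quad S_n(t):=\sum_x\Psi_t(u_I(x),u_J(x))\in[0,S_n].
\]

\begin{proposition}\label{p:approx}
Let $d\in\{6,7\}$. Let $L\ge4$ and $s\ge1$ be integers, $m:=L^2s$ and $n:=L^3s$. Then
\begin{align}
\|S_n\|_p&\lesssim n^{4-d/2}\big(\alpha_m^2+L^{-1/20}\big),\label{ap1}\\
\e|\chi_n-R_n|+\e|S_n-\alpha_m^2Q_n|&\lesssim n^{4-d/2}\big(L^{-1/20}+1_{\{d=6\}}\,\alpha_s^3\log L\big).\label{ap2}
\end{align}
Moreover, for all $n\ge1$ and $t>0$, with $t_n:=n^{2-d/2}$,
\begin{equation}\label{ap3}
\e\big|S_n(t)-1_{\{t\ge t_n\}}S_n\big|\lesssim n^{4-d/2}\min(t/t_n,\,t_n/t)^{1/10}.
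\end{equation}
\end{proposition}

We need two more facts. The first is a maximal form of the dyadic decomposition.

\begin{lemma}\label{l:max}
Let $n=2^K$ and $m=2^j\le n$. Then
\[
\Big\|\max_{t\le n}\Big|\ov F_t-\sum_{0\le i<n/m}\ov F\big([im,(i+1)m)\cap[0,t)\big)\Big|\Big\|_p\lesssim\sqrt n\sum_{k=j}^{K-1}2^{-k/2}\|\chi_{2^k}\|_p .
\]
For $j=0$ the sum over $i$ vanishes.
\end{lemma}

\begin{proof}
Denote by $D^-,D^+$ the halves of a dyadic interval $D\subset[0,n)$. By telescoping,
\[
\sum_iF\big([im,(i+1)m)\cap[0,t)\big)-F_t=\sum_{k=j}^{K-1}\ \sum_{\#D=2^{k+1}}\chi\big(D^-\cap[0,t),\,D^+\cap[0,t)\big).
\]
Fix $k$. The $N=n2^{-k-1}$ variables $\chi(D^-,D^+)$ are independent copies of $\chi_{2^k}$. The inner sum is a partial sum of these, plus at most one nonnegative term bounded by the next of them. After centering, its maximum over $t$ has $L^p$ norm at most $C(N^{1/2}+N^{1/p})\|\chi_{2^k}\|_p$, by the inequalities of Doob and Burkholder.
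\end{proof}

\begin{lemma}\label{l:lower}
For $n\ge2$, we have $\alpha_n\gtrsim1/\log n$ if $d=6$ and $\alpha_n\gtrsim1$ if $d\ge7$.
\end{lemma}

\begin{proof}
By \eqref{cross1}, $\chi(\{x\},\{y\})\lesssim G(x-y)$. Apply Bonferroni's inequality to the events of visiting $\xi_{jr}$, for $0\le j<n/r$. With \eqref{conc}, this gives
\[
\e F_n\ge\Big\lceil\frac nr\Big\rceil\Big(\Bcap(\{0\})-C\sum_{j=1}^n(jr)^{2-d/2}\Big).
\]
Take $r=\lceil C'\log n\rceil$ if $d=6$ and $r=\lceil C'\rceil$ if $d\ge7$, with $C'$ large.
\end{proof}

\subsection{The mean in dimension six}
Let $d=6$ until the end of this section. Put $\varepsilon_n:=\nu((0,1/n])$, which tends to $0$. Using \eqref{ap3} for $t>1/n$, we get $\e|R_n-\sigma^2S_n|\le\varepsilon_n\e S_n+Cn^{9/10}$. Hence, in the notation of Proposition \ref{p:approx},
\begin{equation}\label{ap6}
\e|\chi_n-\sigma^2\alpha_m^2Q_n|\lesssim n\big(\varepsilon_n\alpha_m^2+\alpha_s^3\log L+L^{-1/20}\big).
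\end{equation}

\begin{lemma}\label{l:mean}
As $n\to\infty$, $\alpha_n\sim1/(\sigma^2\kappa\log n)$.
\end{lemma}

\begin{proof}
{\bf Step 1: a rough upper bound.} Let $n$ be a large power of $2$ and $U:=\sum_{0\le i<n}g(\cdot-\xi_i)$. We have $\e\jb{U,U}\lesssim n\log n$ by \eqref{conc}, and $u_{[0,2n)}\ge u_{[i,i+n)}$ for $0\le i<n$. By the Cauchy--Schwarz inequality and Lemma \ref{l:charge},
\begin{equation}\label{CS}
n\,\jb{g,\e u_{[0,n)}}\le\e\jb{U,u_{[0,2n)}}\lesssim n\sqrt{\log n}.
\end{equation}
If $m\le n$ is a power of $2$, then $\alpha_m\ge\alpha_n$ and $F_m\le m$. So \eqref{far} gives, for some $C_1\ge1$,
\[
\e u_{[0,n)}(x)\gtrsim|x|^{-4}\,\e\big[F_m;\,C_0\rho([0,m))\le|x|\big]\ge|x|^{-4}m\big(\alpha_n-C_1m|x|^{-2}\big).
\]
When $2C_1/\alpha_n\le|x|^2\le n$, take for $m$ the largest power of $2$ not exceeding $\alpha_n|x|^2/(2C_1)$. This yields $\e u_{[0,n)}(x)\gtrsim\alpha_n^2|x|^{-2}$. Summing over these $x$ and using Lemma \ref{l:lower}, we find $\jb{g,\e u_{[0,n)}}\gtrsim\alpha_n^2\log n$. With \eqref{CS}, the non-increasing sequence $y_k:=\alpha_{2^k}$ therefore satisfies
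\begin{equation}\label{apriori}
k^{-1}\lesssim y_k\lesssim k^{-1/4}.
\end{equation}

{\bf Step 2: the recursion.} The variables $kH(\xi_k)$ are bounded in $L^p$ and converge in law to $G_*(W_1)$. Hence $k\,\e H(\xi_k)\to\kappa$ and $\e Q_n\sim2\kappa n\log2$. Apply \eqref{ap6} with $n=2^k$ and $L=2^\ell$, where $\ell:=\lceil(\log k)^2\rceil$. By \eqref{apriori}, $\ell y_{k-3\ell}\to0$ and $2^{-\ell/20}=o(y_k^2)$. So \eqref{rec} becomes
\begin{equation}\label{delay}
y_k-y_{k+1}=\lambda\,y_{k-\ell}^2+o(y_{k-3\ell}^2),\qquad\lambda:=\sigma^2\kappa\log2 .
\end{equation}

To remove the delay, let $w_k:=\exp(k^{7/8})$, and call $k$ a record if $w_ky_k\ge w_jy_j$ for all $j\le k$. There are infinitely many records, because $w_ky_k\to\infty$. Along records, $y_k\le y_{k-3\ell}\le y_kw_k/w_{k-3\ell}=(1+o(1))y_k$. Then \eqref{delay} and \eqref{apriori} give $y_{k+1}\ge y_k(1-Ck^{-1/4})$. Since $w_{k+1}/w_k\ge1+ck^{-1/8}$, the successor of a large record is a record. Thus all large $k$ are records, and $y_k-y_{k+1}\sim\lambda y_k^2$. It follows that $1/y_{k+1}-1/y_k\to\lambda$, so $y_k\sim1/(\lambda k)$.

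Finally, subadditivity gives $\alpha_N\le\alpha_M+M/N$ for $M\le N$. For $2^k\le n<2^{k+1}$ this implies $y_{k+\ell}-2^{1-\ell}\le\alpha_n\le y_{k-\ell}+2^{-\ell}$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:6}}\label{s:lim6}
We define $\gamma$ by the Varadhan renormalization, in the dyadic form used in \cite{LG86,ASS19}. Let $\gamma_r$ be the integral \eqref{gamma} restricted to $\{\lfloor2^rs\rfloor\ne\lfloor2^rt\rfloor\}$. As $\|G_*(W_t)\|_2=C/t$, we have $\gamma_1\in L^2$. By scaling, $\gamma_{r+1}-\gamma_r$ is a sum of $2^r$ independent copies of $2^{-r}\gamma_1$. Hence $\gamma:=\lim\gamma_r$ exists in $L^2$.

We have $\gamma_1=\gamma-\frac12(\gamma'+\gamma'')$, where $\gamma'$ and $\gamma''$ are copies of $\gamma$. If $\gamma$ were Gaussian or constant, then $\p(\gamma_1>t)\le Ce^{-ct^2}$ for all $t>0$. But for large $t$,
\[
\p(\gamma_1>t)\ge\p\big(\max\nolimits_{[0,1]}|W|\le c'\,t^{-1/2}\big)\ge e^{-C't}.
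\]
This proves the last assertion of the theorem.

Let $n$ be large and $L:=\lceil(\log n)^{100}\rceil$. Round $n$ up to a multiple of $L^3$, which can only increase $\chi_n$. Then \eqref{ap1} and Lemma \ref{l:mean} give $\|\chi_n\|_p\lesssim n/(\log n)^2$. By Lemma \ref{l:max} with $j=0$,
\begin{equation}\label{Lp6}
\|\ov F_n\|_p\lesssim\frac n{(\log n)^2}.
\end{equation}
With Lemma \ref{l:mean}, this proves the law of large numbers in $L^2$. By the Borel--Cantelli lemma it holds almost surely along $\lfloor b^k\rfloor$ for each $b>1$, and hence along all $n$ because $F_n$ is non-decreasing.

Now fix $r\ge1$. Since $0\le F_{n+1}-F_n\le1$, we may replace $n$ by the largest multiple of $2^rL^3$ not exceeding it, keeping the same $L$. Halve $[0,n)$ repeatedly, into $2^r$ pieces $D_1,\dots,D_{2^r}$. Then $\sum_iF(D_i)-F_n$ is a sum of $2^r-1$ cross terms, and \eqref{ap6} applies to each of them. By Lemma \ref{l:mean},
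\begin{equation}\label{dec6}
\frac{(\log n)^2}n\,\ov F_n=\frac{(\log n)^2}n\sum_i\ov F(D_i)-\frac{\ov X_{n,r}}{\sigma^2\kappa^2}+o(1)\quad\text{in }L^1 .
\end{equation}
Here $X_{n,r}:=n^{-2}\sum nH(\xi_j-\xi_i)$, the sum being over the pairs $i<j$ in different pieces. By independence and \eqref{Lp6}, the first term on the right has $L^2$ norm at most $C2^{-r/2}$ for large $n$.

It remains to show that $\ov X_{n,r}\to\gamma_r$ in law. For $M>0$, the function $x\mapsto M\wedge nH(\sqrt n\,x)$ converges uniformly to $M\wedge G_*$. So Donsker's theorem gives the convergence when both kernels are truncated at $M$. We have $(y-M)_+\le M^{-1/2}y^{3/2}$ for $y\geq0$, and at most $2^rk$ of our pairs satisfy $j-i=k$. By \eqref{conc}, truncation changes $X_{n,r}$ in $L^1$ by at most
\[
CM^{-1/2}n^{-2}\sum_{k\le n}2^rk\,(n/k)^{3/2}\lesssim2^rM^{-1/2}.
\]
Letting $M\to\infty$ proves the claim. Letting $r\to\infty$ in \eqref{dec6} then gives the limit law. The variances converge by \eqref{Lp6}, since $p>2$. \qed

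\section{Riesz energy and proof of Theorem \ref{t:7} by assuming Propositions \ref{p:cross} and \ref{p:approx}}\label{s:7}

Let $d\ge7$. By subadditivity and Lemma \ref{l:lower}, $\alpha:=\lim\alpha_n$ exists and is positive. Summing \eqref{rec} along $n,2n,4n,\dots$ and using \eqref{crude}, we get
\begin{equation}\label{mean7}
0\le\e F_n-\alpha n\lesssim\begin{cases}n^{1/2},&d=7,\\ n^{1/4},&d\ge8.\end{cases}
\end{equation}
So it suffices to prove the limit theorems for $\ov F_n$.

\subsection{The variance of the energy in dimension seven}
Let $d=7$ and $\En_n:=\sum_{0\le i<j<n}H(\xi_j-\xi_i)$. For $a,c\ge0$ and $b>0$, define
\[
\mathcal C_*(a,b,c):=\Cov\big(G_*(W_{a+b}),\,G_*(W_{a+b+c}-W_a)\big).
\]
This function is homogeneous of degree $-3$, and it is positive. Indeed, $G_*$ is a mixture of the densities $\mathsf n_t$. By Fourier inversion, the corresponding covariance for two such densities is the integral of $e^{-bz^TM_\xi z'}-1$ against a positive weight which is even in $z'$. Symmetrizing turns the integrand into $\cosh(bz^TM_\xi z')-1$. We set
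\begin{equation}\label{v0}
v_0:=2\int_0^\infty\!\!\int_0^\infty\mathcal C_*(a,1,c)\,\dd a\,\dd c+2\int_0^\infty a\,\mathcal C_*(a,1,0)\,\dd a\ >0 .
\end{equation}

\begin{lemma}\label{l:energy}
We have $v_0<\infty$ and $\Var(\En_n)\sim v_0\,n\log n$. If $M_\xi=M_\theta$, then $v_0=c_G^2/30=1/(1920\,\pi^6\det M_\theta)$.
\end{lemma}

\begin{proof}
For integers $a\ge0$ and $x\in\r^7$, let $H_a(x):=\e H(x+\xi_a)$. By \eqref{conc}, $\sup|\nabla^jH_a|\lesssim\jb a^{-(3+j)/2}$ for $j\le2$.

{\bf Step 1.} We show that
\begin{equation}\label{odd}
\sum_{a\ge1}a\,|\nabla H_a(0)|<\infty,\qquad b\,\e[\xi_bH(\xi_b)]\to0\quad(b\to\infty).
\end{equation}
The variables $b\,\xi_bH(\xi_b)$ are bounded in $L^2$ and converge in law to the centered variable $W_1G_*(W_1)$. This gives the second claim. For the first, let $\phi$ be the characteristic function of $\xi_1$. As $\widehat H$ is even,
\[
|\nabla H_a(0)|\le\int_{\r^7}|z|\,\widehat H(z)\,|\operatorname{Im}(\phi(z)^a)|\,\dd z .
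\]
Choose $c>0$ such that $|\phi(z)|\le1-c|z|^2$ for $|z|\le c$. By Parseval's identity, $\int_{[-\pi,\pi]^7}|\phi|^a\lesssim a^{-7/2}$. Since $\phi$ is periodic and $\widehat H$ has Gaussian decay, the region $|z|>c$ contributes $O(a^{-7/2})$. For $|z|\le c$ we use $|\operatorname{Im}(\phi^a)|\le a|\phi|^{a-1}|\operatorname{Im}\phi|$ and $\operatorname{Im}\phi(z)=\e[\sin(z\cdot\xi_1)-z\cdot\xi_1]$. The contribution of this region to the series is at most a constant times
\[
\e\int_{\r^7}|z|^{-9}\min\big(|z||\xi_1|,\,|z|^3|\xi_1|^3\big)\,\dd z=C\,\e|\xi_1|^2<\infty .
\]

{\bf Step 2.} Each term of $\En_n$ depends on an interval of steps, and two terms are independent unless their intervals overlap. Sort the overlapping pairs by the length $N$ of their union and the length $b$ of their intersection. With $\mathcal C(a,b,c):=\Cov(H_a(\xi_b),H_c(\xi_b))$, we obtain $\Var(\En_n)=\sum_{1\le N<n}(n-N)T(N)$, where
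\[
T(N):=2\sum_{\substack{a+b+c=N\\ a,b,c\ge1}}\mathcal C(a,b,c)+2\sum_{\substack{a+b=N\\ a,b\ge1}}(a+1)\,\mathcal C(a,b,0)+\mathcal C(0,N,0).
\]
The three terms come from crossing, nested and equal intervals. The gradient bound and \eqref{conc} give $\Var H_a(\xi_b)\lesssim\min\{b\jb a^{-4},(a+b)^{-3}\}\lesssim b(a+b)^{-4}$. Hence
\begin{equation}\label{covb}
|\mathcal C(a,b,c)|\lesssim b\,(a+b)^{-2}(b+c)^{-2}.
\end{equation}

Fix $\varepsilon\in(0,\frac12)$. If $(a_N,b_N,c_N)/N\to(a,b,c)$ with $b>0$, then $N^3\mathcal C(a_N,b_N,c_N)\to\mathcal C_*(a,b,c)$. This follows from the central limit theorem, because $k^{3/2}H(\xi_k)$ is bounded in $L^p$. By bounded convergence, the terms with $b\ge\varepsilon N$ contribute $(v_\varepsilon+o(1))/N$ to $T(N)$, where
\[
v_\varepsilon:=2\iint_{a,c>0,\ a+c<1-\varepsilon}\mathcal C_*(a,1-a-c,c)\,\dd a\,\dd c+2\int_0^{1-\varepsilon}a\,\mathcal C_*(a,1-a,0)\,\dd a .
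\]
Dividing $a$ and $c$ by the middle argument and using homogeneity, we see that $v_\varepsilon\uparrow v_0$ as $\varepsilon\downarrow0$.

Consider now $b<\varepsilon N$. By \eqref{covb}, $|\mathcal C(a,b,c)|\lesssim N^{-2}((a+b)^{-1}+(b+c)^{-1})$. So the crossing terms contribute at most $CN^{-2}\sum_{b<\varepsilon N}\log(N/b)\lesssim\sqrt\varepsilon/N$. For the nested terms, we expand $H_a$ to second order at $0$. Since $\e[|\xi_b|^2(H(\xi_b)+\e H(\xi_b))]\lesssim b^{-1/2}$, we get
\[
\mathcal C(a,b,0)=\nabla H_a(0)\cdot\e[\xi_bH(\xi_b)]+O(a^{-5/2}b^{-1/2}).
\]
The remainders contribute $O(\sqrt\varepsilon/N)$ to $T(N)$. By \eqref{odd}, the leading terms contribute $o(n\log n)$ to $\Var(\En_n)$. Altogether,
\[
\limsup_{n\to\infty}\Big|\frac{\Var(\En_n)}{n\log n}-v_\varepsilon\Big|\lesssim\sqrt\varepsilon .
\]
Hence $v_\varepsilon$ is bounded, and the variance asymptotics follow by letting $\varepsilon\to0$.

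{\bf Step 3.} Let $M_\xi=M_\theta$, so that $G_*(W_t)=c_G|\beta_t|^{-3}$. Define
\[
\Phi_1(x):=\int_0^\infty\e|x+\beta_a|^{-3}\,\dd a,\qquad\Phi_2(x):=\int_0^\infty a\big(\e|x+\beta_a|^{-3}-\e|\beta_a|^{-3}\big)\,\dd a .
\]
These functions are radial and homogeneous of degrees $-1$ and $1$. They satisfy $-\frac12\Delta\Phi_1=|x|^{-3}$ and $-\frac12\Delta\Phi_2=\Phi_1$. Thus $\Phi_1=1/(2|x|)$ and $\Phi_2=-|x|/6$. With $X:=|\beta_1|$, \eqref{v0} reads
\[
v_0/c_G^2=\tfrac12\Var(X^{-1})-\tfrac13\Cov(X,X^{-3}).
\]
From $\e X^{t+2}=(7+t)\e X^t$ we get $\e X^{-2}=\frac15$ and $\e X\,\e X^{-3}=\frac32(\e X^{-1})^2$. The right-hand side is therefore $\frac1{10}-\frac1{15}=\frac1{30}$.
\end{proof}

\subsection{The variance of the capacity at dyadic times}
We prove that for some $v\ge0$, equal to $\sigma^4\alpha^4v_0$ when $d=7$,
\begin{equation}\label{vardy}
\Var(F_n)=(v+o(1))\,n\,h(n)\qquad\text{along }n=2^K .
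\end{equation}
If $d\ge8$, then $\big|\|\ov F_{2n}\|_2-\sqrt2\|\ov F_n\|_2\big|\le\|\chi_n\|_2\lesssim n^{1/4}$. So $2^{-K/2}\|\ov F_{2^K}\|_2$ is a Cauchy sequence, which gives \eqref{vardy}.

Let $d=7$. For $N=2^k$, put $\sigma_k^2:=\nu([t_N,1])$, which increases to $\sigma^2$. For $k\ge6$, apply Proposition \ref{p:approx} at time $N$ with $L=2^{\lfloor k/3\rfloor}$ and $m=N/L$. Write
\begin{align*}
\chi_N-\sigma_k^2\alpha^2Q_N={}&(\chi_N-R_N)+\sigma_k^2(S_N-\alpha_m^2Q_N)+\sigma_k^2(\alpha_m^2-\alpha^2)Q_N\\
&+\int\big(S_N(t)-1_{\{t\ge t_N\}}S_N\big)\,\nu(\dd t).
\end{align*}
To the first three terms and to the integrand, apply $\|X\|_2\le\|X\|_1^{1/10}\|X\|_p^{9/10}$. By \eqref{crude}, \eqref{ap2}, \eqref{ap3} and \eqref{mean7},
\[
2^{-k/2}\|\chi_N-\sigma_k^2\alpha^2Q_N\|_2\lesssim2^{-k/600}+\int\min(t/t_N,\,t_N/t)^{1/100}\,\nu(\dd t).
\]
The right-hand side is summable in $k$, because $t_N=2^{-3k/2}$ and $\nu$ is finite.

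Let $n=2^K$. Let $Y_k$ be the sum of $\ov Q(D^-,D^+)$ over the dyadic intervals $D\subset[0,n)$ of length $2^{k+1}$. Then $\ov\En_n=\sum_{k<K}Y_k$, while $-\ov F_n$ is the same double sum with $\chi$ in place of $Q$. By independence within each level and the summability just proved,
\[
\Big\|\ov F_n+\alpha^2\sum_{k<K}\sigma_k^2Y_k\Big\|_2\lesssim\sqrt n .
\]
The variable $Y_0+\dots+Y_k$ is a sum of $2^{K-k-1}$ independent copies of $\ov\En_{2^{k+1}}$. By Lemma \ref{l:energy}, its $L^2$ norm is $O(\sqrt{n(k+1)})$. Summation by parts gives
\[
\Big\|\sum_{k<K}(\sigma^2-\sigma_k^2)Y_k\Big\|_2\lesssim\sqrt n\Big(\sum_{k<K}(\sigma_{k+1}^2-\sigma_k^2)\sqrt{k+1}+(\sigma^2-\sigma_K^2)\sqrt K\Big)=o(\sqrt{nK}).
\]
Thus $\|\ov F_n+\sigma^2\alpha^2\ov\En_n\|_2=o(\sqrt{n\log n})$, and \eqref{vardy} follows from Lemma \ref{l:energy}.

\subsection{Proof of Theorem \ref{t:7}}
For large $K$, let $n=2^K$, $\ell=\ell_K:=\lceil(\log K)^2\rceil$ and $m=m_K:=2^{K-\ell}$. Define
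\[
\Delta_K:=\max_{t\le n}\Big|\ov F_t-\sum_{0\le i<\lfloor t/m\rfloor}\ov F([im,(i+1)m))\Big| .
\]
By \eqref{crude} and Lemma \ref{l:max} with $j=0$, we have $\|\max_{t\le m}|\ov F_t|\|_p\lesssim K\sqrt m$. So the incomplete block contributes at most $C2^{\ell/p}K\sqrt m=CK2^{-\ell/18}\sqrt n$ to $\|\Delta_K\|_p$. Applying Lemma \ref{l:max} again with $j=K-\ell$, we obtain
\begin{equation}\label{blocks}
\frac{\|\Delta_K\|_p+\|\chi_n\|_p}{\sqrt{nh(n)}}\lesssim\frac{\ell_K}{\sqrt K},\qquad\frac nm\,\frac{\e|\ov F_m|^p}{n^{p/2}}\lesssim K^p2^{-\ell_K/8}.
\end{equation}
For $n/2<t\le n$ we have $h(t)\sim h(m)$. So the first bound and \eqref{vardy} give $\Var(F_t)=(v+o(1))\,t\,h(t)$ along all integers.

\medskip
{\bf (i) Positivity of $v$.} Only $d\ge8$ remains. We resample loops, in the spirit of the backtracking argument of \cite{ASS18}. By irreducibility there is a word $\omega$ of $l$ steps whose sum is $0$ and whose probability lies in $(0,1)$. Cut the steps of $\xi$ into words of length $l$. Let $N_i$ be the number of consecutive copies of $\omega$ just before the $i$th word different from $\omega$. The $N_i$ are i.i.d.\ geometric and independent of these other words. Set $N_i':=0$ if $N_i=0$. Otherwise, sample $N_i'$ afresh from the law of $N_1$ given $N_1\ge1$. Replacing each $N_i$ by $N_i'$ defines a walk $\xi'$ with the law of $\xi$. Repeating a loop does not change the range, so
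\[
\xi([0,T_k))=\xi'([0,T_k')),\qquad T_k:=l\sum_{i\le k}(N_i+1),\quad T_k':=l\sum_{i\le k}(N_i'+1).
\]

The pair $(N_1,N_1')$ takes the values $(0,0)$, $(1,1)$ and $(1,2)$ with positive probability, so its covariance matrix is invertible. Put $t:=\lfloor\e T_k\rfloor$ and $t':=t+\lfloor\sqrt t\rfloor$. By the central limit theorem, $\p(T_k'\le t,\ T_k\ge t')$ has a positive limit. On this event $F_t'\ge F_{t'}$, where $F'$ refers to $\xi'$. However, $\e F_{t'}-\e F_t'\sim\alpha\sqrt t$ by \eqref{mean7}. If $v$ were $0$, Chebyshev's inequality would give $\p(F_t'\ge F_{t'})\to0$. Hence $v>0$.

\medskip
{\bf (ii) The invariance principle.} Consider a time horizon in $(n/2,n]$. By the first bound in \eqref{blocks}, the normalized process $\ov F$ is uniformly close in probability to the normalized partial sums of i.i.d.\ copies of $\ov F_m$. The second bound is Lyapunov's condition for this triangular array. We conclude by Donsker's theorem for triangular arrays.

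\medskip
{\bf (iii) The law of the iterated logarithm.} Fix a large $K_0$. For $K\ge K_0$, cut $[2^K,2^{K+1})$ into blocks of length $m_K$. Let $X_1,X_2,\dots$ be the values of $\ov F$ on the successive blocks. They are independent, and the blocks contained in $[0,t)$ have total variance asymptotic to $v\,t\,h(t)$.

Let $\Delta_K'$ be the sum of three terms: the copy of $\Delta_K$ built on $[2^K,2^{K+1})$, the cross term $\chi([0,2^K),[2^K,2^{K+1}))$, and the mean of this cross term. By monotonicity of $\chi$, for $t\ge2^{K_0}$ the variable $\ov F_t$ differs from the sum of the $X_i$ over the blocks contained in $[0,t)$ by at most $2^{K_0}+\sum_{K_0\le K\le\log_2t}\Delta_K'$. Since $p>2$, we have $\sum_K(\ell_K/\sqrt K)^p<\infty$. By \eqref{blocks} and the Borel--Cantelli lemma, this difference is almost surely $o(\sqrt{t\,h(t)})$.

Wittmann \cite{Wit} proved the following for independent centered variables, with $s_i^2:=\sum_{j\le i}\e X_j^2$. If $s_i\to\infty$, $s_{i+1}/s_i$ is bounded and $\sum_is_i^{-p}\e|X_i|^p<\infty$ for some $p\in(2,3]$, then almost surely
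\[
\limsup_{i\to\infty}\frac{X_1+\dots+X_i}{\sqrt{2s_i^2\log\log s_i^2}}=1 .
\]
In our case the series is at most $C\sum_KK^p2^{-\ell_K/8}<\infty$ by \eqref{blocks}. Applying the result to $(X_i)$ and to $(-X_i)$ completes the proof. \qed

\section{Cross terms: Proofs of Propositions \ref{p:cross} and \ref{p:approx}}\label{s:cross}

\subsection{Proof of Proposition \ref{p:cross}}\label{s:proofcross}
Let $w:=u_A+u_B-u_{A\cup B}\ge0$ and $\tau:=\tau_A+\tau_B-\tau_{A\cup B}$. By \eqref{charge}, we have $w=g*\tau$, $\chi(A,B)=\sum_x\tau(x)$ and
\[
\tau=\Psi(\tilde u_A,\tilde u_B)+b-e,
\]
where
\begin{align*}
b&:=1_Af(1-\tilde u_A)+1_Bf(1-\tilde u_B)-1_{A\cup B}f(1-\tilde u_{A\cup B}),\\
e&:=\psi(\tilde u_A+\tilde u_B)-\psi(\tilde u_A+\tilde u_B-Pw).
\end{align*}
The function $f$ is non-decreasing and $1$-Lipschitz on $[0,1]$. So $0\le b\le\tilde u_B$ on $A\setminus B$, $0\le b\le\tilde u_A$ on $B\setminus A$, and $0\le b\le2$ on $A\cap B$. Hence $0\le b\lesssim1_{A\cup B}\,u_Au_B$. Since $0\le\psi'(t)\le\sigma^2t$, we also have $0\le e\lesssim(u_A+u_B)Pw$.

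As $e\ge0$ and $\Psi(\tilde u_A,\tilde u_B)\le\sigma^2\tilde u_A\tilde u_B$, we get the one-sided bound $\tau\le Cu_Au_B$. This proves \eqref{cross1}. Because $Pg\le g$, it also gives $Pw\lesssim g*(u_Au_B)$. By symmetry of $g$,
\[
\sum_xe(x)\lesssim\big\langle u_Au_B,\,g*(u_A+u_B)\big\rangle .
\]
Each partial derivative of $\Psi$ is bounded by $\sigma^2$ times the other variable, and $|u_A-\tilde u_A|\lesssim u_A^2$. Therefore
\[
b+\big|\Psi(\tilde u_A,\tilde u_B)-\Psi(u_A,u_B)\big|\lesssim u_Au_B\,(u_A+u_B).
\]
Finally $u_A+u_B\le g*(u_A+u_B)$ because $g(0)\ge1$, and \eqref{cross2} follows. \qed

\medskip
The bound \eqref{crude} is now justified. In the rest of the paper, $d\in\{6,7\}$, $I=[-n,0)$ and $J=[0,n)$.

\subsection{The quadratic term: proof of (\ref{ap1})}
For $1\le i,j\le L$, let $I_i:=[-im,-(i-1)m)$ and $J_j:=[(j-1)m,jm)$. Define $\widehat S:=\sum_{i,j}\jb{u_{I_i},u_{J_j}}$, so that $S_n\le\widehat S$. In view of \eqref{crude}, \eqref{ap1} follows from the next lemma.

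\begin{lemma}\label{l:quad}
We have $\|\widehat S-\alpha_m^2Q_n\|_p\lesssim n^{4-d/2}L^{-1/20}$.
\end{lemma}

\begin{proof}
By \eqref{crude}, the pair $(i,j)=(1,1)$ contributes at most $Cm^{4-d/2}\le Cn^{4-d/2}L^{-1/2}$. We omit this pair from all sums below. For the other pairs, $Z_{ij}:=\xi_{\min J_j}-\xi_{\max I_i}$ is a sum of $k\asymp(i+j)m$ steps. It is independent of the two sets $A:=\xi(I_i)-\xi_{\max I_i}$ and $B:=\xi(J_j)-\xi_{\min J_j}$. By \eqref{charge},
\[
\jb{u_{I_i},u_{J_j}}-F(I_i)F(J_j)H(Z_{ij})=\sum_{x,y}\tau_A(x)\tau_B(y)\big(G(Z_{ij}+y-x)-H(Z_{ij})\big).
\]
Let $\delta:=1/10$. For $x,z\in\z^d$,
\[
|G(z+x)-H(z)|+|H(z+x)-H(z)|\lesssim\jb x^\delta\big(\jb z^{4-d-\delta}+\jb{z+x}^{4-d-\delta}\big).
\]
If $|x|\le|z|/2$, this follows from Lemma \ref{l:G} and the gradient bound on $H$. Otherwise it suffices to bound each kernel separately.

Since $(d-4+\delta)p<d$, we may apply Minkowski's inequality and \eqref{conc} conditionally on the steps inside $I_i$ and $J_j$. We then use \eqref{spread} and $\|\rho(I_i)^\delta\|_p+\|\rho(J_j)^\delta\|_p\lesssim m^{\delta/2}$. The same argument applies to $Q(I_i,J_j)$, with occupation measures in place of $\tau_A$ and $\tau_B$. We obtain
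\begin{multline*}
\big\|\jb{u_{I_i},u_{J_j}}-F(I_i)F(J_j)H(Z_{ij})\big\|_p+\big\|Q(I_i,J_j)-m^2H(Z_{ij})\big\|_p\\
\lesssim m^{2+\delta/2}k^{2-d/2-\delta/2}\lesssim m^{4-d/2}(i+j)^{2-d/2-1/20}.
\end{multline*}
The sum of these bounds over $i,j$ is $O(n^{4-d/2}L^{-1/20})$.

It remains to estimate
\[
\sum_{i,j}\big(F(I_i)F(J_j)-m^2\alpha_m^2\big)H(Z_{ij})=\sum_j\ov F(J_j)\sum_iF(I_i)H(Z_{ij})+m\alpha_m\sum_i\ov F(I_i)\sum_jH(Z_{ij}).
\]
In the first sum on the right, the coefficient of $\ov F(J_j)$ is determined by the steps up to time $\min J_j$. The terms are thus martingale differences in $j$. As $F\le m$ on each block, the $j$th term has $L^p$ norm at most
\[
Cm^{4-d/2}\sum_{i\le L}(i+j)^{2-d/2}\lesssim m^{4-d/2}j^{3-d/2}\log L .
\]
By Burkholder's inequality, the sum has $L^p$ norm $O(n^{4-d/2}L^{-1/2}(\log L)^2)$. The second sum is treated in the same way, with time reversed.
\end{proof}

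\subsection{The cubic terms: proof of (\ref{ap2})}
Partition $\z$ into the small blocks $[rs,(r+1)s)$, $r\in\z$. Let $D_i$ be the small block containing the time $i$, and define
\[
\varphi_i(x):=\jb{x-\xi_i}^{2-d}\min\Big\{1,\ \frac{F(D_i)}s+\Big(\frac{\rho(D_i)}{\jb{x-\xi_i}}\Big)^{1/2}\Big\}.
\]
For every finite union $V$ of small blocks,
\begin{equation}\label{dom}
u_V\lesssim\sum_{i\in V}\varphi_i .
\end{equation}
By subadditivity it is enough to check this for one block $D$. If $|x-\xi_i|\ge C_0\rho(D)$ for all $i\in D$, average \eqref{far} over $y=\xi_i$. Otherwise $\jb{x-\xi_i}\lesssim\rho(D)$ for all $i\in D$, and \eqref{first} suffices.

For times $i<j\le j'$, write $k:=j-i$ and $l:=j'-j$, and set
\[
T_1:=\jb{\varphi_j\varphi_{j'},\,g*\varphi_i},\qquad T_2:=\jb{\varphi_i\varphi_{j'},\,g*\varphi_j}+\jb{\varphi_i\varphi_j,\,g*\varphi_{j'}}.
\]

\begin{lemma}\label{l:triple}
We have
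\begin{equation}\label{near}
\e T_1\lesssim k^{2-d/2}\jb l^{2-d/2},\qquad\e T_2\lesssim k^{7/4-d/2}\jb l^{9/4-d/2}.
\end{equation}
If $k,l\ge Ls$, then also
\begin{equation}\label{distant}
\e T_1+\e T_2\lesssim(kl)^{2-d/2}\big(\alpha_s+L^{-1/4}\big)^3 .
\end{equation}
\end{lemma}

\begin{proof}
The larger of $\jb{x-x_1}$ and $\jb{x-x_2}$ is at least $\jb{x_1-x_2}/2$. So for $0\le r\le\min(t,t')$,
\[
\jb{x-x_1}^{-t}\jb{x-x_2}^{-t'}\lesssim\jb{x_1-x_2}^{-r}\big(\jb{x-x_1}^{r-t-t'}+\jb{x-x_2}^{r-t-t'}\big).
\]
Let $e_1,e_2,e_3\in\{0,\frac12\}$ have sum $e$, and consider
\[
\Sigma:=\sum_x\jb{x-x_1}^{4-d-e_1}\jb{x-x_2}^{2-d-e_2}\jb{x-x_3}^{2-d-e_3}.
\]
Apply the previous inequality with $r=d-4$, or with $r=d-\frac92$, and then \eqref{conv}. This gives
\begin{align}
\Sigma&\lesssim\jb{x_1-x_2}^{4-d}\big(\jb{x_1-x_3}^{4-d-e}+\jb{x_2-x_3}^{4-d-e}\big),\label{kA}\\
\Sigma&\lesssim\jb{x_1-x_2}^{9/2-d}\big(\jb{x_1-x_3}^{7/2-d}+\jb{x_2-x_3}^{7/2-d}\big)\qquad\text{if }e=0.\label{kB}
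\end{align}

To prove \eqref{near}, bound the minimum in each $\varphi$ by $1$, and use \eqref{conv} for $g*\varphi$. For $T_1$, apply \eqref{kA} with $e=0$ and $(x_1,x_2,x_3)=(\xi_i,\xi_j,\xi_{j'})$. For $T_2$, apply \eqref{kB} with $\{x_1,x_2\}=\{\xi_j,\xi_{j'}\}$ and $x_3=\xi_i$. In each case use \eqref{conc} twice: first for the increment separating $x_3$ from the other two points, then for $x_1-x_2$.

If $k,l\ge Ls\ge4s$, the blocks $D_i,D_j,D_{j'}$ are distinct. Bound each minimum by its second argument and expand the product. Each term is bounded by a multiple of a sum $\Sigma$, with one coefficient per block. This coefficient is $F(D)/s$ if the corresponding exponent $e_1$, $e_2$ or $e_3$ is $0$, and $\rho(D)^{1/2}$ if it is $\frac12$. Condition on the steps inside the three blocks, which determine the coefficients. At least $k/2$ steps between $i$ and $j$, and at least $l/2$ steps between $j$ and $j'$, remain free. Using \eqref{kA} with the same choices of points, and then \eqref{conc}, we bound the conditional mean of $\Sigma$ by $C(kl)^{2-d/2}(Ls)^{-e/2}$. The three coefficients are independent, with $\e F(D)/s=\alpha_s$ and $\e\rho(D)^{1/2}\lesssim s^{1/4}$. This yields \eqref{distant}.
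\end{proof}

Let $\Sigma_2$ be the sum of $\e T_2$ over $i\in I$ and $j\le j'$ in $J$. Let $\Sigma_1$ be the sum of $\e T_1$ over $i\in I$ and $j<j'$ lying in two different intervals among $J_1,\dots,J_L$. By \eqref{dom},
\[
\e\jb{u_Iu_J,\,g*u_J}\lesssim\Sigma_2 .
\]
Put $\hat u_I:=\sum_ru_{I_r}$ and $\hat u_J:=\sum_ru_{J_r}$. Bonferroni's inequality and \eqref{cross1} give $\hat u_J-u_J\lesssim\sum_{r<r'}g*(u_{J_r}u_{J_{r'}})$. By \eqref{dom} again,
\[
\e\jb{\hat u_I,\,\hat u_J-u_J}\lesssim\Sigma_1 .
\]
We have $0\le\widehat S-S_n\le\jb{\hat u_I,\hat u_J-u_J}+\jb{\hat u_I-u_I,\hat u_J}$. Time reversal exchanges $I$ and $J$ and preserves \eqref{hyp-xi}. In view of \eqref{cross2} and Lemma \ref{l:quad}, it therefore suffices to bound $\Sigma_1+\Sigma_2$ by the right-hand side of \eqref{ap2}.

For given $k\le2n$ and $l\le n$, we must have $0\le j<k$, so $\Sigma_2$ contains at most $k$ terms with these gaps. In $\Sigma_1$, the time $j$ must also be among the last $l$ times of its interval $J_r$. This leaves at most $k\min(1,l/m)$ terms.

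If $d=7$, then \eqref{near} gives
\[
\Sigma_1+\Sigma_2\lesssim\sum_{k,l}\Big(k^{-1/2}\jb l^{-3/2}\min(1,l/m)+k^{-3/4}\jb l^{-5/4}\Big)\lesssim\sqrt{n/m}+n^{1/4}\lesssim\sqrt n\,L^{-1/2}.
\]
If $d=6$, recall that $Ls=m/L=n/L^2$. By \eqref{near}, the terms with $\min(k,l)<Ls$ contribute at most a constant times
\[
\sum_{\min(k,l)<Ls}\Big(\frac1{\max(l,m)}+k^{-1/4}\jb l^{-3/4}\Big)\lesssim nL^{-1/2}.
\]
By \eqref{distant}, the other terms contribute at most a constant times
\[
(\alpha_s+L^{-1/4})^3\sum_{k\le2n}\ \sum_{Ls\le l\le n}\frac1l\lesssim n\big(\alpha_s^3\log L+L^{-1/2}\big).
\]
This proves \eqref{ap2}.

\subsection{The nonlinearity: proof of (\ref{ap3})}
Suppose first that $t\ge t_n$. As $\Psi_t(a,b)=ab$ when $a+b\le t$,
\[
0\le S_n-S_n(t)\le\jb{u_I,\,u_J1_{\{u_J>t/2\}}}+\jb{u_I1_{\{u_I>t/2\}},\,u_J}.
\]
By time reversal we need only treat the first term. Let $R:=C\sqrt n\,(t_n/t)^{1/(d-2)}=C(n/t)^{1/(d-2)}$, with $C$ large. In the bound $u_J(x)\le\sum_{j\in J}g(x-\xi_j)$, the terms with $\jb{x-\xi_j}>R$ add up to at most $t/4$. Hence
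\[
u_J(x)1_{\{u_J(x)>t/2\}}\lesssim R^{1/2}\sum_{j\in J}\jb{x-\xi_j}^{3/2-d}.
\]
By \eqref{first}, \eqref{conv} and \eqref{conc}, the mean of the first term is at most a constant times
\[
R^{1/2}\sum_{k\le2n}k^{11/4-d/2}\lesssim n^{4-d/2}(R/\sqrt n)^{1/2}\lesssim n^{4-d/2}(t_n/t)^{1/10}.
\]

Suppose now that $t<t_n$, and let $R:=\sqrt n\,(t_n/t)^{2/5}$. We have $S_n(t)\le\jb{u_I,\min(u_J,t)}$. The points within distance $R$ of $\xi(J)$ lie in a ball of radius $R+\rho(J)$. By \eqref{first}, the sum of $u_I$ over this ball is at most $Cn(R+\rho(J))^2$. At all other points, $u_J(x)\lesssim R^{-1/2}\sum_{j\in J}\jb{x-\xi_j}^{5/2-d}$. Using \eqref{conv} and \eqref{conc} once more, we get
\[
\e S_n(t)\lesssim t\,nR^2+R^{-1/2}n^{17/4-d/2}\lesssim n^{4-d/2}(t/t_n)^{1/5}.
\]
This proves \eqref{ap3} and completes the proof of Proposition \ref{p:approx}. \qed

\begin{thebibliography}{99}

\bibitem{ASS18} Asselah, A., Schapira, B. and Sousi, P. (2018). Capacity of the range of random walk on $\z^d$. {\it Trans. Amer. Math. Soc.} {\bf 370} 7627--7645.

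\bibitem{ASS19} Asselah, A., Schapira, B. and Sousi, P. (2019). Capacity of the range of random walk on $\z^4$. {\it Ann. Probab.} {\bf 47} 1447--1497.

\bibitem{ASS23} Asselah, A., Schapira, B. and Sousi, P. (2023). Local times and capacity for transient branching random walks. {\it arXiv:2303.17572}.

\bibitem{ASS25} Asselah, A., Schapira, B. and Sousi, P. (2025). Derivative formula for capacities. {\it arXiv:2511.01424}.

\bibitem{BDH1} Bai, T., Delmas, J.-F. and Hu, Y. (2024). Branching capacity and Brownian snake capacity. {\it arXiv:2402.13735}.

\bibitem{BDH2} Bai, T., Delmas, J.-F. and Hu, Y. (2024). Branching capacity of a random walk in $\z^5$. {\it arXiv:2404.19447}.

\bibitem{Bar} Baran, Z. (2024). Intersections of branching random walks on $\z^8$. {\it arXiv:2410.13834}.

\bibitem{DO} Dembo, A. and Okada, I. (2022). Capacity of the range of random walk: The law of the iterated logarithm. {\it arXiv:2208.02184}.

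\bibitem{JO68} Jain, N.C. and Orey, S. (1968). On the range of random walk. {\it Israel J. Math.} {\bf 6} 373--380.

\bibitem{JP71} Jain, N.C. and Pruitt, W.E. (1971). The range of transient random walk. {\it J. Anal. Math.} {\bf 24} 369--393.

\bibitem{LG86} Le Gall, J.-F. (1986). Propri\'et\'es d'intersection des marches al\'eatoires. I. Convergence vers le temps local d'intersection. {\it Commun. Math. Phys.} {\bf 104} 471--507.

\bibitem{Sch20} Schapira, B. (2020). Capacity of the range in dimension $5$. {\it Ann. Probab.} {\bf 48} 2988--3040.

\bibitem{Sch24} Schapira, B. (2024). Branching capacity of a random walk range. {\it Bull. Soc. Math. France} {\bf 152} 571--603; {\it arXiv:2303.17830}.

\bibitem{Spi} Spitzer, F. (1976). {\it Principles of Random Walk.} 2nd edition, Springer.

\bibitem{Uch} Uchiyama, K. (1998). Green's functions for random walks on ${\bf Z}^N$. {\it Proc. London Math. Soc. (3)} {\bf 77} 215--240.

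\bibitem{Wit} Wittmann, R. (1985). A general law of iterated logarithm. {\it Z. Wahrsch. Verw. Gebiete} {\bf 68} 521--543.

\bibitem{Zhu} Zhu, Q. (2016). On the critical branching random walk I: Branching capacity and visiting probability. {\it arXiv:1611.10324}.

\end{thebibliography}
\end{document}
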